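\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\QED}{\hfill\emph{Q.E.D.}\medskip}

\begin{document}

\title{\bf Rigidity and existence theorems for $(\ell|k)$-strong Calabi-Yau manifolds with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the geometry of compact Hermitian manifolds of complex dimension $n$ with $\omega^\ell\wedge\p\bp\omega^k=0$ whose connection with skew-symmetric torsion has restricted holonomy in $SU(n)$, for $2\le k\le (2n-1)/3$ and $k+\ell\le n-2$. Each of them is either Calabi-Yau, or carries a nowhere vanishing holomorphic Killing vector field whose transverse geometry is conformally K\"ahler. As a consequence, the 2-strong IIB black hole horizons, and their analogues in complex dimension five, are all described by one scalar equation for a transverse K\"ahler metric. This is the Gauntlett-Kim equation with a transgression term. We also solve this equation over $\CP^1\times Y$ for a large class of constant scalar curvature K\"ahler manifolds $Y$, and obtain simply connected horizons with any second Betti number $b_2\ge4$.
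\end{abstract}

\section{Introduction}

Supersymmetric backgrounds of string theory often lead to Hermitian manifolds $(M^{2n},J,g)$ on which two conditions hold together. The first concerns the Hermitian connection $\hat\nabla$ with skew-symmetric torsion. Its restricted holonomy lies in $SU(n)$, or equivalently its Ricci form vanishes,
\begin{equation}\label{cyt}
\hat\rho=0~.
\end{equation}
The second is an equation for the Hermitian form,
\begin{equation}\label{lk}
\omega^\ell\wedge\p\bp\omega^k=0~.
\end{equation}
Following Ivanov and Papadopoulos \cite{IP}, we call a manifold satisfying both \emph{$(\ell|k)$-strong Calabi-Yau with torsion}, or $(\ell|k)$-SCYT, and $k$-SCYT when $\ell=0$. All manifolds below are connected.

Several cases have their own names. The 1-SCYT metrics are the Bismut Hermitian-Einstein metrics. For $\ell=0$ and $k=n-2$, (\ref{lk}) is the astheno-K\"ahler condition of Jost and Yau \cite{JY}. For $k+\ell=n-1$ it is the scalar generalized Gauduchon condition of \cite{FWW}, which we do not consider here. The physical motivation for $k>1$ comes from Gran, Gutowski and Papadopoulos \cite{GGP1}. They showed that the horizon sections of IIB black holes with 5-form flux and a pure Killing spinor are 8-dimensional 2-SCYT manifolds.

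It was proved in \cite{IP} that the plurigenera of a compact non-K\"ahler $(\ell|k)$-SCYT manifold vanish for $k<n-1$, and examples were constructed on torus fibrations over products of K\"ahler-Einstein manifolds. This leaves open what a general such manifold looks like. For $k=1$ much is known. The metric is a steady soliton of the pluriclosed flow, and so has a canonical holomorphic Killing vector field, see \cite{GJS}. For $k=1$ and $n=3$, Apostolov, Barbaro, Lee and Streets \cite{ABLS} proved that the transverse geometry is conformally K\"ahler and governed by a scalar equation, see also \cite{ALL}. For $k\ge2$ the torsion is not closed in general and these arguments do not apply. The only general structure result known to us is for $n=4$, where the index argument of \cite{GGP2} gives a Killing vector field on the horizon.

In this paper we answer the question for $2\le k\le(2n-1)/3$. This includes $k=2$ and $k=3$ in all dimensions $n\ge k+2$. To state the result, let $\xi$ be a nowhere vanishing holomorphic vector field. A form is \emph{basic} if it and its exterior derivative are annihilated by contraction with $\xi$ and $\bar\xi$. A \emph{transverse K\"ahler triple} $(\xi,\eta,\omega_B)$ consists of such a $\xi$, together with
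\begin{itemize}
\item a $(1,0)$-form $\eta$ such that $\eta(\xi)=1$ and $F=\ii\, d\eta$ is basic of type $(1,1)$;
\item a closed basic real $(1,1)$-form $\omega_B$ which is positive on $T^{1,0}M/\mathbb{C}\xi$.
\end{itemize}
Thus $\omega_B$ is a K\"ahler form on the local leaf spaces, which have complex dimension $n-1$. We denote its trace operator and Ricci form by $\Lambda_B$ and $\rho_B$.

\begin{thrm}\label{main}
Let $M$ be a compact $2n$-dimensional $(\ell|k)$-SCYT manifold with
\[
k\ge2~,\qquad k+\ell\le n-2~,\qquad 3k\le 2n-1~.
\]
Then either $g$ is Ricci-flat K\"ahler, or there are a transverse K\"ahler triple and a positive basic function $x$ such that
\begin{equation}\label{ansatz}
\omega=x\,\omega_B+x^{1-k}\,\ii\eta\wedge\bar\eta
\end{equation}
and
\begin{gather}
\Lambda_BF=x^k~,\qquad \rho_B+(n-k-2)\,\ii\p\bp\log x=F+\bar F~,\label{red1}\\
\omega_B^{\,\nu}\wedge\big(\ii\p\bp x^k\wedge\omega_B-kF\wedge\bar F\big)=0~.\label{red2}
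\end{gather}
Here $\nu=k-1$ if $\ell=0$, and $\nu=k+\ell-2$ if $\ell>0$. The real and imaginary parts of $\xi$ are Killing.

Conversely, for all $k\geq2$ and $k+\ell\le n-2$, every solution of (\ref{red1}) and (\ref{red2}) defines through (\ref{ansatz}) a non-K\"ahler $(\ell|k)$-SCYT metric.
\end{thrm}

No symmetry is assumed. The proof is a maximum principle for a weighted length of the Lee form in the Gauduchon gauge. A gauge of this kind is also used to find Killing vectors on extremal horizons in \cite{GGP2,DL}. The identity in Proposition \ref{identity}, which gives at once the symmetry, the absence of zeros and the transverse K\"ahler structure, appears to be new.

The theorem has an immediate topological consequence.

\begin{cor}\label{top}
If $M$ is as in Theorem \ref{main} and $g$ is not K\"ahler, then a torus of dimension at least two acts effectively on $M$ by holomorphic isometries, and all Chern numbers of $M$ vanish. In particular, a 2-SCYT horizon with non-zero Euler number or signature is Calabi-Yau.
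\end{cor}

In the astheno-K\"ahler case, the system reduces to one equation. Let $R$, $R_{\mu\nu}$ and $\Box$ be the Riemannian scalar curvature, Ricci tensor and Laplacian of $\omega_B$.

\begin{thrm}\label{GKthm}
Let $M$ be a compact non-K\"ahler $(n-2)$-SCYT manifold with $n=4$ or $n=5$. Then there is a transverse K\"ahler triple with $R>0$ such that
\begin{equation}\label{GKmetric}
\omega=\Big(\frac R4\Big)^{\frac1{n-2}}\Big(\omega_B+\frac4R\,\ii\eta\wedge\bar\eta\Big)~,\qquad 2F=\rho_B+\ii\psi~,
\end{equation}
where $\psi$ is a closed basic real $(1,1)$-form with $\Lambda_B\psi=0$, and
\begin{equation}\label{GK}
\Box R-\frac12R^2+R_{\mu\nu}R^{\mu\nu}+\psi_{\mu\nu}\psi^{\mu\nu}=0~.
\end{equation}
Conversely, such data define an $(n-2)$-SCYT metric for every $n\ge4$.
\end{thrm}

For $\psi=0$, (\ref{GK}) is the equation found in \cite{Kim,KP} for $AdS_3$ and $AdS_2$ backgrounds and studied in all dimensions by Gauntlett and Kim \cite{GK}. A term like the last one was introduced in \cite{DGK}. The converse statements above are computations of the kind made in these papers and in \cite{GGP1,IP}. The content of Theorem \ref{GKthm} is that there are no other compact solutions.

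The solutions of (\ref{GK}) known to us for $n\geq 4$ come from products of K\"ahler-Einstein manifolds or from other explicit ans\"atze, see e.g.\ \cite{GKW,DGK,GGP1}. We construct solutions by solving the partial differential equation itself.

\begin{thrm}\label{exist}
Let $(Y,\omega_0)$ be a compact K\"ahler manifold of complex dimension $n-2\ge2$, with constant scalar curvature and with no non-zero holomorphic vector fields. Assume that either
\begin{itemize}
\item[(a)] the scalar curvature is positive and $[\omega_0]$ is rational, or
\item[(b)] the scalar curvature is zero and $c_1(Y)\neq0$ in $H^2(Y,\mathbb{R})$.
\end{itemize}
Then a principal $T^2$ bundle over $\CP^1\times Y$ admits a non-K\"ahler $(n-2)$-SCYT structure, with $\psi=0$ in case (b). In particular, for every $r\ge4$ there is a compact simply connected 8-dimensional 2-SCYT manifold with $b_2=r$.
\end{thrm}

The hypothesis $k\ge2$ in Theorem \ref{main} is needed: the bi-invariant metric of $SU(3)$ is 1-SCYT, and its transverse metric on the flag manifold is not conformally K\"ahler. The bound $3k\le2n-1$ is the condition for a quadratic form in Proposition \ref{identity} to be non-negative. We do not know whether the conclusion fails beyond it. In particular, the forward direction of Theorem \ref{GKthm} remains open for $n\ge6$.

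\section{A maximum principle on $(\ell|k)$-SCYT manifolds}

Throughout this section, $M$ is compact and $(\ell|k)$-SCYT, with $k\ge2$ and $k+\ell\le n-2$. We set
\begin{equation}\label{const}
\epsilon=\frac{k-1}{n-2}~,\qquad\kappa=\frac{k-1}{n-3}~,\qquad c=\frac{k-1}{n-k-1}=\frac{\epsilon}{1-\epsilon}~.
\end{equation}
The conditions $3k\le2n-1$, $\epsilon\le2/3$ and $c\le2$ are equivalent.

\subsection{Conventions and preliminaries}

We write $\omega=\ii g_{i\bar j}dz^i\wedge d\bar z^j$ and compute with the Chern connection $\nabla$. Its coefficients, torsion and curvature are
\[
\Gamma^p_{ij}=g^{p\bar q}\p_ig_{j\bar q}~,\qquad T^p_{ij}=\Gamma^p_{ij}-\Gamma^p_{ji}~,\qquad R_{i\bar jp}{}^q=-\p_{\bar j}\Gamma^q_{ip}~.
\]
The two Ricci tensors are $\rho_{i\bar j}=-\p_i\p_{\bar j}\log\det g$ and $S_{p\bar q}=g^{i\bar j}R_{i\bar jp\bar q}$, and $\Delta=g^{i\bar j}\p_i\p_{\bar j}$. The square norm of a tensor is the sum of the square moduli of all its components in a unitary frame.

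We denote by $\theta$ the $(1,0)$-part of the Lee form. Thus
\begin{equation}\label{lee}
\theta_i=T^j_{ij}~,\qquad\p\omega^{n-1}=\theta\wedge\omega^{n-1}~,\qquad \p_i(\det g\;g^{i\bar j})=\det g\;g^{i\bar j}\theta_i~.
\end{equation}
The Ricci form of $\hat\nabla$ is \cite{AI}
\begin{equation}\label{bismut}
\hat\rho=-\ii\p\bp\log\det g+\ii\, d(\bar\theta-\theta)~.
\end{equation}
Hence (\ref{cyt}) says that $\p\theta=0$ and $\rho_{i\bar j}+\p_{\bar j}\theta_i+\p_i\bar\theta_{\bar j}=0$.

By Gauduchon's theorem \cite{Gau}, there is a real function $\phi$, unique up to a constant, with $\p\bp(e^{-\phi}\omega^{n-1})=0$. Define
\begin{gather*}
\eta=\theta-\p\phi~,\qquad s=|\eta|^2~,\qquad W^i=g^{i\bar j}\bar\eta_{\bar j}~,\qquad\cL=\Delta+W+\bar W~,\\
N_{ji}=\nabla_j\eta_i~,\qquad \eta_{i\bar j}=\p_{\bar j}\eta_i~.
\end{gather*}
Since $\p(e^{-\phi}\omega^{n-1})=\eta\wedge e^{-\phi}\omega^{n-1}$, the choice of $\phi$ and (\ref{cyt}) give
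\begin{equation}\label{gauge}
g^{i\bar j}\eta_{i\bar j}=-s~,\qquad\p\eta=0~,\qquad \p_i\p_{\bar j}(\log\det g-2\phi)=\eta_{i\bar j}+\overline{\eta_{j\bar i}}~.
\end{equation}

\subsection{The traces of the $(\ell|k)$-strong condition}

Let $e_0,\dots,e_{n-1}$ be a unitary frame at a point, with dual frame $e^i$. Latin indices run over $0,\dots,n-1$ and Greek indices over $1,\dots,n-1$. Set
\[
Q=\frac12|T|^2-|\theta|^2~,\qquad \zeta_\alpha=\sum_\gamma T^\gamma_{\alpha\gamma}~,\qquad Q_H=\frac12\sum|T^\gamma_{\alpha\beta}|^2-\sum|\zeta_\alpha|^2~.
\]
So $Q_H$ is the analogue of $Q$ on the hyperplane orthogonal to $e_0$.

\begin{lemma}\label{traces}
On an $(\ell|k)$-SCYT manifold we have
\begin{align}
\frac12|T|^2+\re\,(g^{i\bar j}\p_{\bar j}\theta_i)&=\epsilon Q~,\label{tr1}\\
S_{0\bar0}-\sum_{j,p}|T^p_{0j}|^2&=\kappa Q_H-\epsilon Q~.\label{tr2}
\end{align}
\end{lemma}

\emph{Proof.} Multiplying (\ref{lk}) by $\omega^{n-k-\ell-2}$ and expanding, we find
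\begin{equation}\label{traced}
\omega^{n-3}\wedge\ii\p\bp\omega+(k-1)\,\omega^{n-4}\wedge\ii\p\omega\wedge\bp\omega=0~.
\end{equation}
Put $\varepsilon_i=\ii e^i\wedge\bar e^i$. Let $D_{ij}$ be the coefficient of $\varepsilon_i\wedge\varepsilon_j$ in $\ii\p\bp\omega$, and let $C_{ijp}$ be that of $\varepsilon_i\wedge\varepsilon_j\wedge\varepsilon_p$ in $\ii\p\omega\wedge\bp\omega$. Then
\begin{equation}\label{C}
\sum_{i<j<p}C_{ijp}=-Q~,\qquad\sum_{\alpha<\beta<\gamma}C_{\alpha\beta\gamma}=-Q_H~.
\end{equation}
Indeed, both sides of the first formula are $U(n)$-invariant Hermitian forms in $\p\omega$, and the space of $(2,1)$-forms has two inequivalent irreducible components. It therefore suffices to test $\p\omega=\ii e^0\wedge e^1\wedge\bar e^2$ and $\p\omega=e^0\wedge\omega$. Both sides are $-1$ in the first case and $(n-1)(n-2)$ in the second. The second formula is the first one on the hyperplane.

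Wedging (\ref{traced}) with $\omega$ and with $\varepsilon_0$ and using (\ref{C}), we get
\begin{equation}\label{D}
\sum_{i<j}D_{ij}=\epsilon Q~,\qquad\sum_{\alpha<\beta}D_{\alpha\beta}=\kappa Q_H~.
\end{equation}

Now take holomorphic coordinates with $\p_i=e_i$ at the point. Without summation over $i$ and $j$,
\begin{align*}
D_{ij}&=\p_i\p_{\bar i}g_{j\bar j}+\p_j\p_{\bar j}g_{i\bar i}-\p_i\p_{\bar j}g_{j\bar i}-\p_j\p_{\bar i}g_{i\bar j}\\
&=R_{i\bar jj\bar i}+R_{j\bar ii\bar j}-R_{i\bar ij\bar j}-R_{j\bar ji\bar i}+\sum_p|T^p_{ij}|^2~.
\end{align*}
This expression vanishes for $i=j$. Since $\sum_jR_{j\bar ii\bar j}=\rho_{i\bar i}+\p_{\bar i}\theta_i$, summing over $j$ gives
\begin{equation}\label{Drow}
\sum_jD_{ij}=\rho_{i\bar i}+2\re\p_{\bar i}\theta_i-S_{i\bar i}+\sum_{j,p}|T^p_{ij}|^2=-S_{i\bar i}+\sum_{j,p}|T^p_{ij}|^2~,
\end{equation}
where we used $\hat\rho=0$. Take $i=0$ and compare with the difference of the two equations (\ref{D}). This proves (\ref{tr2}). Next sum (\ref{Drow}) over $i$ and use $\sum S_{i\bar i}=\sum\rho_{i\bar i}=-2\re\sum\p_{\bar i}\theta_i$. This proves (\ref{tr1}). \QED

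From now on, at a point where $s>0$ we choose the frame so that $W=\sqrt s\,e_0$, and hence $\eta=\sqrt s\,e^0$. On the open set $\{s>0\}$, and in such a frame, define
\[
G_{i\bar j}=\eta_{i\bar j}+\sqrt s\;\overline{T^i_{0j}}~.
\]

\begin{lemma}\label{bochner}
We have
\begin{equation}\label{Lphi}
\cL\phi+|\p\phi|^2=-(1-\epsilon)Q~,
\end{equation}
and, where $s>0$,
\begin{equation}\label{Ls}
\cL s=|N|^2+|G|^2+s\,(\kappa Q_H-\epsilon Q)~.
\end{equation}
\end{lemma}

\emph{Proof.} By (\ref{gauge}), $g^{i\bar j}\p_{\bar j}\theta_i=\Delta\phi-s$. Moreover $|\theta|^2=s+(W+\bar W)\phi+|\p\phi|^2$. Substituting both in (\ref{tr1}) gives (\ref{Lphi}).

The commutation rule $\nabla_{\bar j}N_{pi}=\nabla_p\eta_{i\bar j}+R_{p\bar ji}{}^q\eta_q$ yields
\[
\Delta s=|N|^2+\sum|\eta_{i\bar j}|^2+2\sqrt s\,\re\sum_j\nabla_j\eta_{0\bar j}+s\,S_{0\bar0}~.
\]
Since $\p\eta=0$, we have $\nabla_j\eta_{i\bar q}=\nabla_i\eta_{j\bar q}+T^p_{ij}\eta_{p\bar q}$. Together with the first equation in (\ref{gauge}), this gives
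\[
\sqrt s\sum_j\nabla_j\eta_{0\bar j}=-Ws+\sqrt s\sum_{j,p}T^p_{0j}\,\eta_{p\bar j}~.
\]
Completing the square, we obtain
\[
\cL s=|N|^2+|G|^2+s\Big(S_{0\bar0}-\sum_{j,p}|T^p_{0j}|^2\Big)~,
\]
and (\ref{Ls}) follows from (\ref{tr2}). \QED

\subsection{The $U$ function}

On $\{s>0\}$ define
\[
U=\log s-c\,\phi~.
\]
The constant $c$ is the one for which $Q$ cancels between (\ref{Lphi}) and (\ref{Ls}). We shall use the abbreviations
\[
v_j=\sqrt s\,\p_j\phi~,\quad w_j=\sqrt s\,\p_jU~,\quad b_j=N_{0j}~,\quad h_j=\overline{G_{0\bar j}}~,\quad r_\alpha=N_{\alpha0}-c\,v_\alpha~.
\]
We also need the trace-free part of the torsion on the hyperplane,
\[
\mathring T^\gamma_{\alpha\beta}=T^\gamma_{\alpha\beta}-\frac1{n-2}\big(\zeta_\alpha\delta^\gamma_\beta-\zeta_\beta\delta^\gamma_\alpha\big)~.
\]

\begin{prop}\label{identity}
Where $s>0$, we have
\begin{align}
s\,\cL U={}&\sum|N_{\alpha\beta}|^2+\sum|G_{\alpha\bar j}|^2+\frac{\kappa s}2|\mathring T|^2\nonumber\\
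&+\Big(\frac23-\epsilon\Big)\sum|r_\alpha-b_\alpha|^2+\frac13\sum|r_\alpha+2b_\alpha|^2\nonumber\\
&+\frac12|b_0-h_0|^2+\frac{c(2-c)}2|v_0|^2\nonumber\\
&-\re\Big(2\sum b_\alpha\bar w_\alpha+c\,v_0\bar w_0+\frac12|w_0|^2\Big)~.\label{key}
\end{align}
\end{prop}

\emph{Proof.} We first record two relations among the first derivatives. The equation $\p\eta=0$ gives $N_{j0}-N_{0j}=\sqrt s\,T^0_{0j}$. Therefore
\begin{equation}\label{grad}
y_j:=\frac{\p_js}{\sqrt s}=N_{j0}+\overline{\eta_{0\bar j}}=b_j+h_j~,\qquad\text{and also}\quad y_j=c\,v_j+w_j~.
\end{equation}
As $\eta_\alpha=0$, we have $\theta_\alpha=\p_\alpha\phi$. Hence $\zeta_\alpha=\p_\alpha\phi+T^0_{0\alpha}$, that is
\begin{equation}\label{zeta}
\sqrt s\,\zeta_\alpha=(1+c)v_\alpha+r_\alpha-b_\alpha~.
\end{equation}

Next, $Q_H=\frac12|\mathring T|^2-\frac{n-3}{n-2}|\zeta|^2$, so that $\kappa Q_H=\frac\kappa2|\mathring T|^2-\epsilon|\zeta|^2$. Since $c(1-\epsilon)=\epsilon$, Lemma \ref{bochner} gives
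\begin{align*}
s\,\cL U&=|N|^2+|G|^2+\frac{\kappa s}2|\mathring T|^2-\epsilon s|\zeta|^2+c|v|^2-|y|^2\\
&=\sum|N_{\alpha\beta}|^2+\sum|G_{\alpha\bar j}|^2+\frac{\kappa s}2|\mathring T|^2+\sum E_\alpha+E_0~,
\end{align*}
where $E_j$ collects the remaining terms with index $j$.

Suppressing the index $\alpha$ and using (\ref{grad}) and (\ref{zeta}), we have
\begin{align*}
E_\alpha={}&|b|^2+|cv+r|^2+|cv+w-b|^2\\
&-\epsilon\,|(1+c)v+r-b|^2+c|v|^2-|cv+w|^2~.
\end{align*}
Because $\epsilon(1+c)=c$, all terms containing $v$ cancel, and
\[
E_\alpha=2|b|^2+|r|^2-\epsilon|r-b|^2-2\re(b\bar w)~.
\]
Here $2|b|^2+|r|^2=\frac23|r-b|^2+\frac13|r+2b|^2$. Finally, by (\ref{grad}),
\[
E_0=|b_0|^2+|h_0|^2+c|v_0|^2-|y_0|^2=\frac12|b_0-h_0|^2+c|v_0|^2-\frac12|cv_0+w_0|^2~.
\]
Adding these expressions proves (\ref{key}). \QED

\section{Rigidity theorems for $2n$-dimensional $(\ell|k)$-SCYT manifolds}

\subsection{The holomorphic Killing vector field}

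\begin{prop}\label{vanish}
Let $M$ be as in Theorem \ref{main}, with $g$ not K\"ahler. After adding a constant to $\phi$, the following hold on all of $M$:
\begin{gather}
s=e^{c\phi}~,\qquad W\phi=0~,\qquad N_{ji}=c\,\p_j\phi\;\eta_i~,\qquad G_{i\bar j}=c\,\eta_i\,\p_{\bar j}\phi~,\label{first}\\
\mathring T=0~,\qquad\zeta_\alpha=(1+c)\,\p_\alpha\phi~.\label{second}
\end{gather}
\end{prop}

\emph{Proof.} Suppose first that $\eta\equiv0$. Then (\ref{Lphi}) reads
\[
\Delta\phi+\epsilon|\p\phi|^2=-\frac{1-\epsilon}2|T|^2~.
\]
So $e^{\epsilon\phi}$ is superharmonic, hence constant, and $T=0$. This is a case of \cite[Theorem 1.3]{IP}, and it is excluded by our assumption.

Thus $se^{-c\phi}$ has a positive maximum. Since $\epsilon\le2/3$ and $c\le2$, the first three lines of (\ref{key}) are non-negative. Near any point of $\{s>0\}$ we therefore have $\cL U+C|dU|\ge0$ for some constant $C$. By the strong maximum principle, the set where $se^{-c\phi}$ attains its maximum is open. It is also closed, so $s>0$ everywhere and $U$ is constant. As $c>0$, we can normalize $\phi$ so that $U=0$.

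Now $w=0$, and each term in the first three lines of (\ref{key}) vanishes. Together with (\ref{grad}), this gives
\begin{equation}\label{zero}
N_{\alpha\beta}=0~,\quad G_{\alpha\bar j}=0~,\quad\mathring T=0~,\quad r_\alpha=-2b_\alpha~,\quad b_0=h_0=\frac c2v_0~.
\end{equation}
We claim that
\begin{equation}\label{claim}
b_\alpha=0~,\qquad v_0=0~.
\end{equation}
For $c<2$ this also follows at once from (\ref{key}).

In the borderline case $c=2$ we need one more identity. Consider the volume form $\mu=e^{-2\phi}\omega^n$, whose local density is a constant times $e^m$, with $m=\log\det g-2\phi$. For a $(1,0)$ vector field $X$ write $\dv X=e^{-m}\p_i(e^mX^i)$, and put
\[
V=e^\phi W~,\qquad Z^i=\bar V^{\bar j}\,\p_{\bar j}V^i~.
\]
Then $Z$ is a globally defined vector field. By (\ref{lee}) and (\ref{gauge}), $\dv V=0$. Differentiating this relation, we get
\[
\dv Z=\p_i\bar V^{\bar j}\,\p_{\bar j}V^i-\p_i\p_{\bar j}m\;V^i\bar V^{\bar j}~.
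\]
In a unitary frame $\p_{\bar j}V^i=e^\phi\,\overline{N'_{ji}}$, where $N'_{ji}=N_{ji}+\p_j\phi\,\eta_i$. For $c=2$, (\ref{zero}) gives
\[
N'_{\alpha\beta}=0~,\quad N'_{0\alpha}=b_\alpha~,\quad N'_{\alpha0}=3v_\alpha-2b_\alpha~,\quad N'_{00}=2v_0~,\quad\eta_{0\bar0}=\bar v_0~.
\]
Using the last equation in (\ref{gauge}), we find
\begin{align*}
e^{-2\phi}\dv Z&=6\re\sum v_\alpha\bar b_\alpha-4\sum|b_\alpha|^2+4|v_0|^2-2s\re v_0~,\\
e^{-2\phi}Z\phi&=\sum v_\alpha\bar b_\alpha+2|v_0|^2~.
\end{align*}
Since $s=e^{2\phi}$ and $v_0=W\phi=e^{-\phi}V\phi$, it follows that
\[
\re\dv(e^{-6\phi}Z)=-e^{-4\phi}\Big(4\sum|b_\alpha|^2+8|v_0|^2\Big)+\frac23\re\dv(e^{-3\phi}V)~.
\]
Integration against $\mu$ proves (\ref{claim}).

By (\ref{zero}), (\ref{claim}) and (\ref{grad}), we now have $b_j=0$, $r_\alpha=0$ and $h_j=cv_j$. These relations and (\ref{zero}) are (\ref{first}) in components. The formula for $\zeta$ follows from (\ref{zeta}). \QED

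\begin{cor}\label{killing}
The vector field $\xi=e^{-c\phi}W$ is holomorphic and nowhere zero, and its real and imaginary parts are Killing. Moreover $\eta(\xi)=1$, and both $\phi$ and $F=\ii\,d\eta$ are basic.
\end{cor}

\emph{Proof.} Clearly $\eta(\xi)=1$. In a unitary frame, (\ref{first}) gives
\[
\p_{\bar j}\xi^i=e^{-c\phi}\;\overline{\big(N_{ji}-c\,\p_j\phi\,\eta_i\big)}=0~,
\]
so $\xi$ is holomorphic. Its Lie derivative on the metric is then
\[
(L_\xi g)_{j\bar i}=\nabla_j\xi^i+\xi^pT^i_{pj}=e^{-c\phi}\;\overline{\big(G_{i\bar j}-c\,\eta_i\,\p_{\bar j}\phi\big)}=0~,
\]
and by conjugation $L_{\bar\xi}g=0$. Since $\xi\phi=\bar\xi\phi=0$, both fields preserve $\eta=\theta-\p\phi$. As $\eta(\xi)$ and $\eta(\bar\xi)$ are constant, Cartan's formula shows that $d\eta$ is basic. \QED

\subsection{Proof of Theorem \ref{main}}

We first compute the two conditions for a metric of the form (\ref{ansatz}).

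\begin{lemma}\label{converse}
Let $(\xi,\eta,\omega_B)$ be a transverse K\"ahler triple, and let $x>0$ be basic with $\Lambda_BF=x^k$. Then the metric (\ref{ansatz}) is not K\"ahler, and
\[
\hat\rho=\rho_B+(n-k-2)\,\ii\p\bp\log x-F-\bar F~.
\]
It satisfies (\ref{lk}) if and only if (\ref{red2}) holds.
\end{lemma}

\emph{Proof.} Set
\[
\Psi=x^{-(n-k-1)}\omega^{n-1}=x^k\omega_B^{n-1}+(n-1)\,\omega_B^{n-2}\wedge\ii\eta\wedge\bar\eta~.
\]
The first summand is basic of top degree, and hence closed. Since $\p(\ii\eta\wedge\bar\eta)=\eta\wedge\bar F$, we obtain
\[
\p\Psi=(\Lambda_B\bar F)\,\eta\wedge\omega_B^{n-1}=\eta\wedge\Psi~.
\]
Thus $\theta=\eta+(n-k-1)\,\p\log x$, which is non-zero. In holomorphic coordinates in which $\xi$ is a coordinate field, $\det g=x^{n-k}\det g_B$. The formula for $\hat\rho$ now follows from (\ref{bismut}).

Next, $\omega^k=x^k\omega_B^k+k\,\omega_B^{k-1}\wedge\ii\eta\wedge\bar\eta$ and $\ii\p\bp(\ii\eta\wedge\bar\eta)=-F\wedge\bar F$. Therefore
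\[
\ii\p\bp\omega^k=\omega_B^{k-1}\wedge\big(\ii\p\bp x^k\wedge\omega_B-kF\wedge\bar F\big)~,
\]
which is a basic form. This settles the case $\ell=0$. For $\ell>0$ we have
\[
\omega^\ell=x^\ell\omega_B^\ell+\ell\,x^{\ell-k}\,\omega_B^{\ell-1}\wedge\ii\eta\wedge\bar\eta~.
\]
Hence a basic form is annihilated by $\omega^\ell$ if and only if it is annihilated by $\omega_B^{\ell-1}$. \QED

\emph{Proof of Theorem \ref{main}.} The converse statement is Lemma \ref{converse}. For the direct one, note that a K\"ahler metric with $\hat\rho=0$ is Ricci-flat. Assume then that $g$ is not K\"ahler, take $\xi$ and $\eta$ as in Corollary \ref{killing}, and set
\[
x=e^{\phi/(n-k-1)}~,\qquad\omega_H=\omega-s^{-1}\,\ii\eta\wedge\bar\eta~.
\]
Then $s=x^{k-1}$. The form $\omega_H$ is invariant under $\xi$ and $\bar\xi$ and is annihilated by them. So it is basic, and it is positive transversely.

Every term of $\p(s^{-1}\ii\eta\wedge\bar\eta)$ contains the factor $\eta$. Therefore, by (\ref{second}),
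\[
\p\omega_H(e_\alpha,e_\beta,\bar e_\gamma)=\ii T^\gamma_{\alpha\beta}=\ii\,\frac{1+c}{n-2}\big(\p_\alpha\phi\;\delta^\gamma_\beta-\p_\beta\phi\;\delta^\gamma_\alpha\big)~.
\]
As $\p\omega_H$ is basic and $(1+c)/(n-2)=1/(n-k-1)$, this says that
\[
\p\omega_H=\p\log x\wedge\omega_H~.
\]
Hence $\omega_B=x^{-1}\omega_H$ is closed. Since $\p\eta=0$, the form $F$ has type $(1,1)$. Thus $(\xi,\eta,\omega_B)$ is a transverse K\"ahler triple, and (\ref{ansatz}) holds.

The first equation in (\ref{gauge}) states that the trace of $F$ with respect to $\omega$ is $s$. So $\Lambda_BF=xs=x^k$. The remaining equations follow from Lemma \ref{converse}. \QED

\emph{Proof of Corollary \ref{top}.} The real and imaginary parts of $\xi$ commute and are linearly independent. The closure of the group they generate, inside the compact group of holomorphic isometries, is a torus of dimension at least two.

The Chern classes of $M$ are those of $T^{1,0}M/\mathbb{C}\xi$. The Chern connection of $\omega_B$ on this bundle is locally pulled back from the leaf spaces. So the Chern forms are basic, and their products of degree $2n$ vanish. For $n=4$, the Euler number and the signature are combinations of Chern numbers. \QED

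\subsection{Proof of Theorem \ref{GKthm}}

Take $\ell=0$ and $k=n-2$. The condition $3k\le2n-1$ becomes $n\le5$.

The second equation in (\ref{red1}) says that $2F=\rho_B+\ii\psi$, with $\psi$ real, closed and basic. Write $\sigma=\Lambda_B\rho_B=R/2$. The first equation in (\ref{red1}) then says that $\Lambda_B\psi=0$ and $x^k=\sigma/2>0$. With this value of $x$, (\ref{ansatz}) is (\ref{GKmetric}).

Equation (\ref{red2}) is now a basic form of top degree. For a real basic $(1,1)$-form $\chi$ we have
\[
(n-1)(n-2)\,\chi^2\wedge\omega_B^{n-3}=\big((\Lambda_B\chi)^2-|\chi|^2\big)\,\omega_B^{n-1}~,
\]
where $|\chi|^2=\sum|\chi_{\alpha\bar\beta}|^2$ is taken with respect to $\omega_B$. Since $4F\wedge\bar F=\rho_B^2+\psi^2$, equation (\ref{red2}) is equivalent to
\begin{equation}\label{GKc}
2\Delta_B\sigma=\sigma^2-|\rho_B|^2-|\psi|^2~.
\end{equation}
This is (\ref{GK}), because $\Box=2\Delta_B$, $R_{\mu\nu}R^{\mu\nu}=2|\rho_B|^2$ and $\psi_{\mu\nu}\psi^{\mu\nu}=2|\psi|^2$. Both statements now follow from Theorem \ref{main}. \QED

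\section{Fibrations and $(n-2)$-SCYT structures}

\subsection{Solutions over $\CP^1\times Y$}

Let $(Y,\omega_0)$ be as in Theorem \ref{exist}, and put $d=n-2$. We use the subscripts $0$ and $Y$ for quantities defined by $\omega_0$ and by a nearby K\"ahler metric $\omega_Y$ on $Y$. On $B=\CP^1\times Y$ take
\[
\omega_B=\omega_1+\omega_Y~,
\]
where $\omega_1$ is the round metric with Ricci form $\delta^{-1}\omega_1$, and $\delta>0$ is small. Then $\sigma=\delta^{-1}+\sigma_Y$ and $|\rho_B|^2=\delta^{-2}+|\rho_Y|^2$. If $|\psi|^2$ is a function on $Y$, equation (\ref{GKc}) becomes
\begin{equation}\label{onY}
(1-\delta\Delta_Y)\,\sigma_Y=\frac\delta2\big(|\rho_Y|^2-\sigma_Y^2+|\psi|^2\big)~.
\end{equation}
We treat this as a singular perturbation of the constant scalar curvature equation.

\begin{prop}\label{solve}
For all small $\delta$, equation (\ref{GKc}) has a smooth solution $(\omega_B,\psi)$ on $B$ with $\sigma>0$, where $\psi$ is closed and primitive. In case (a), the classes of $\rho_B$ and $\psi$ span the same plane as $c_1(B)$ and $[\omega_0]$. In case (b), $\psi=0$.
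\end{prop}

\emph{Proof.} The unknowns are a function $f$ on $Y$ with mean zero and a small real number $a$.

In case (a), set $\omega_Y=\omega_0+\ii\p\bp f$ and $y=\sigma_Y-\sigma_0-a$. Let
\[
\chi=\rho_Y-\frac{\sigma_0}d\,\omega_Y-\ii\p\bp u~,\qquad\text{where}\quad\Delta_Yu=\sigma_Y-\sigma_0~.
\]
This is a closed primitive $(1,1)$-form on $(Y,\omega_Y)$. Define
\[
\psi=\Big(\frac{2d\,(\sigma_0+a)\,\delta}{d+1}\Big)^{1/2}\Big(\delta^{-1}\big(\omega_1-d^{-1}\omega_Y\big)+\chi\Big)~.
\]
The form $\psi$ is closed and primitive on $B$. Its class is a positive multiple of $[\rho_B]-d^{-1}(\delta^{-1}+\sigma_0)[\omega_0]$, and
\[
\frac\delta2|\psi|^2=(\sigma_0+a)\Big(1+\frac{d\,\delta^2}{d+1}|\chi|^2\Big)~.
\]
So (\ref{onY}) takes the form
\begin{equation}\label{pert}
(1-\delta\Delta_Y)\,y=\delta\,\mathcal N~,\qquad\mathcal N=\frac12\big(|\rho_Y|^2-\sigma_Y^2\big)+\frac{d\,\delta\,(\sigma_0+a)}{d+1}|\chi|^2~.
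\end{equation}

In case (b), set $\omega_Y=\omega_0+a\rho_0+\ii\p\bp f$, $y=\sigma_Y$ and $\psi=0$. Then (\ref{onY}) is again (\ref{pert}), with the last term of $\mathcal N$ omitted.

Fix an integer $t>d+2$, and use the Sobolev norms $\|(1-\Delta_0)^{j/2}\,\cdot\,\|_{L^2}$ on the spaces $H^j(Y)$. In both cases, $(f,a)\mapsto y$ is a smooth map from a neighbourhood of the origin in $H^{t+4}\times\mathbb{R}$ to $H^t$, and it sends the origin to zero.

Its derivative in $f$ at the origin is minus the Lichnerowicz operator of $\omega_0$. As $Y$ has no holomorphic vector fields, this is an isomorphism between the spaces of functions with mean zero, see \cite{LS}. The derivative in $a$ is $-1$ in case (a) and $-|\rho_0|^2$ in case (b), and both have non-zero mean. By the inverse function theorem, we can use $y$, in a small ball of $H^t$, as the unknown.

Equation (\ref{pert}) is then the fixed point problem
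\begin{equation}\label{fix}
y=\delta\,(1-\delta\Delta_0)^{-1}\big[(\Delta_Y-\Delta_0)\,y+\mathcal N\big]~.
\end{equation}
By the spectral theorem, for $0<\delta\le1$ the operator $\delta(1-\delta\Delta_0)^{-1}$ has norm at most $1$ from $H^{t-2}$ to $H^t$, and at most $\delta$ from $H^t$ to $H^t$. The map $y\mapsto(\Delta_Y-\Delta_0)y$ is smooth into $H^{t-2}$ and vanishes to second order at $y=0$. The map $y\mapsto\mathcal N$ is smooth into $H^t$. Near $y=0$ it is bounded together with its derivative, uniformly in $\delta$.

Hence the right side of (\ref{fix}) is a contraction of a fixed small ball into itself for all small $\delta$. Its fixed point is $O(\delta)$. In particular $\sigma>0$, and $\sigma_0+a>0$ in case (a).

Finally, (\ref{pert}) gives $y\in H^{t+2}$. Elliptic regularity for the scalar curvature equation then gives $f\in H^{t+6}$. Iterating, we see that the solution is smooth. \QED

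\subsection{Proof of Theorem \ref{exist}}

Take the solution of Proposition \ref{solve} and set $F=\frac12(\rho_B+\ii\psi)$.

In case (a), the classes of $\rho_B$ and $\psi$ span a rational plane in $H^2(B,\mathbb{R})$. Choose real linear combinations $f_1,f_2$ of $\rho_B$ and $\psi$ whose classes form a basis of the lattice of integral points of this plane. Then
\[
-\ii F=\lambda_1f_1+\lambda_2f_2~,
\]
where $\lambda_1,\lambda_2\in\mathbb{C}$ are linearly independent over $\mathbb{R}$. In case (b), let $f_1$ be a multiple of $\rho_B$ with indivisible integral class, and let $f_2=0$. The same formula holds with $\lambda_1\ne0$ imaginary and $\lambda_2=1$.

Let $M\to B$ be a principal $T^2$ bundle with connection forms $A_1,A_2$ such that $dA_j=f_j$. In case (b), take the second circle factor to be trivial. Put $\eta=\lambda_1A_1+\lambda_2A_2$, and declare $\eta$ and the pull-backs of the $(1,0)$-forms of $B$ to span the $(1,0)$-forms of $M$. This almost complex structure is integrable, because $d\eta=-\ii F$ is the pull-back of a $(1,1)$-form.

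The torus acts holomorphically, so the vertical $(1,0)$-field $\xi$ with $\eta(\xi)=1$ is holomorphic. Thus $(\xi,\eta,\omega_B)$ is a transverse K\"ahler triple. By the converse part of Theorem \ref{GKthm}, (\ref{GKmetric}) is a non-K\"ahler $(n-2)$-SCYT metric on $M$.

It remains to prove the last statement. The blow-up of $\CP^2$ at four general points has a K\"ahler-Einstein metric \cite{TY} and no holomorphic vector fields. By the theorem of Arezzo and Pacard \cite{AP}, its blow-up at any finite set of points has constant scalar curvature K\"ahler metrics, with small exceptional curves and positive scalar curvature. In the absence of holomorphic vector fields, the set of classes containing such metrics is open \cite{LS}. Since $h^{2,0}=0$, we may take the class to be rational.

So for each $r\ge4$, case (a) applies to a blow-up $Y$ of $\CP^2$ at $r$ points. The base $B$ is simply connected with $b_2(B)=r+2$, and $[f_1],[f_2]$ are part of a basis of $H^2(B,\mathbb{Z})$. The homotopy sequence of the fibration shows that $M$ is simply connected with $b_2(M)=r$. \QED

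\medskip

\emph{Example.} Case (b) gives solutions of the original Gauntlett-Kim equation. Rollin and Singer \cite{RS} constructed scalar-flat K\"ahler metrics on a ten-point blow-up of $\CP^2$ and on all its further blow-ups. Blowing up four more general points removes any holomorphic vector fields. Hence for every $r\geq14$ we obtain a solution of (\ref{GK}) with $\psi=0$ and $R>0$ on $\CP^1\times Y$, where $Y$ is an $r$-point blow-up of $\CP^2$. The corresponding 2-SCYT horizon is $S^1\times P$, where $P$ is a simply connected 7-manifold with $b_2(P)=r+1$.

\begin{thebibliography}{99}

\bibitem{AI} B.~Alexandrov and S.~Ivanov, \emph{Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. {\bf 14} (2001) 251.

\bibitem{ABLS} V.~Apostolov, G.~Barbaro, K.-H.~Lee and J.~Streets, \emph{Rigidity results for non-K\"ahler Calabi-Yau geometries on threefolds}, Math. Ann., doi:10.1007/s00208-025-03308-1.

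\bibitem{ALL} V.~Apostolov, A.~Lahdili and K.-H.~Lee, \emph{Pluriclosed 3-folds with vanishing Bismut Ricci form: general theory in the quasi-regular case}, arXiv:2601.04937.

\bibitem{AP} C.~Arezzo and F.~Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. {\bf 196} (2006) 179.

\bibitem{DGK} A.~Donos, J.~P.~Gauntlett and N.~Kim, \emph{AdS solutions through transgression}, JHEP {\bf 09} (2008) 021.

\bibitem{DL} M.~Dunajski and J.~Lucietti, \emph{Intrinsic rigidity of extremal horizons}, arXiv:2306.17512.

\bibitem{FWW} J.~Fu, Z.~Wang and D.~Wu, \emph{Semilinear equations, the $\gamma_k$ function, and generalized Gauduchon metrics}, arXiv:1010.2013.

\bibitem{GJS} M.~Garcia-Fernandez, J.~Jordan and J.~Streets, \emph{Non-K\"ahler Calabi-Yau geometry and pluriclosed flow}, arXiv:2106.13716.

\bibitem{Gau} P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris {\bf 285} (1977) 387.

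\bibitem{GK} J.~P.~Gauntlett and N.~Kim, \emph{Geometries with Killing spinors and supersymmetric AdS solutions}, Commun. Math. Phys. {\bf 284} (2008) 897.

\bibitem{GKW} J.~P.~Gauntlett, N.~Kim and D.~Waldram, \emph{Supersymmetric $AdS_3$, $AdS_2$ and bubble solutions}, JHEP {\bf 04} (2007) 005.

\bibitem{GGP1} U.~Gran, J.~Gutowski and G.~Papadopoulos, \emph{IIB black hole horizons with five-form flux and KT geometry}, JHEP {\bf 05} (2011) 050.

\bibitem{GGP2} U.~Gran, J.~Gutowski and G.~Papadopoulos, \emph{Index theory and dynamical symmetry enhancement near IIB horizons}, JHEP {\bf 11} (2013) 104.

\bibitem{IP} S.~Ivanov and G.~Papadopoulos, \emph{Vanishing theorems on $(\ell|k)$-strong K\"ahler manifolds with torsion}, arXiv:1202.6470.

\bibitem{JY} J.~Jost and S.-T.~Yau, \emph{A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry}, Acta Math. {\bf 170} (1993) 221.

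\bibitem{Kim} N.~Kim, \emph{$AdS_3$ solutions of IIB supergravity from D3-branes}, JHEP {\bf 01} (2006) 094.

\bibitem{KP} N.~Kim and J.-D.~Park, \emph{Comments on $AdS_2$ solutions of $D=11$ supergravity}, JHEP {\bf 09} (2006) 041.

\bibitem{LS} C.~LeBrun and S.~R.~Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. {\bf 4} (1994) 298.

\bibitem{RS} Y.~Rollin and M.~Singer, \emph{Non-minimal scalar-flat K\"ahler surfaces and parabolic stability}, Invent. Math. {\bf 162} (2005) 235.

\bibitem{TY} G.~Tian and S.-T.~Yau, \emph{K\"ahler-Einstein metrics on complex surfaces with $C_1>0$}, Commun. Math. Phys. {\bf 112} (1987) 175.

\end{thebibliography}

\end{document}
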